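\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Non-associative Differential Polynomial Rings]{A Short Proof of the Ideal Structure Theorem for Non-associative Differential Polynomial Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nystedt, \"{O}inert and Richter determined the ideals and the center of the
non-associative differential polynomial ring $D=R[X;\id_R,\delta]$, for a
kernel derivation $\delta$ on a $\delta$-simple ring $R$, and characterized
simplicity of $D$. We give a short, self-contained proof of all five parts of
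their theorem. It rests on one observation: the central elements of $D$ are the
values at $1$ of the additive maps $R\to D$ that commute with $\delta$ and with
left and right multiplication by $R$. The proof works for every additive map
$\delta$ with $\delta(1)=0$, once the field of central constants is taken to be
$Z(D)\cap R$.
\end{abstract}

\maketitle

\section{Introduction}

The non-commutative polynomial rings that bear Ore's name go back to his
article \cite{ore1933} from 1933. Among them are the differential polynomial
rings, in which the variable moves past a coefficient according to the rule
$Xr=rX+\delta(r)$. Nystedt, \"{O}inert and Richter \cite{NOR} extended the
construction to rings that need not be associative and to maps $\delta$ that
need not be derivations.

We begin with their definition. In this article a \emph{ring} has an identity
$1\neq0$ and is not assumed to be associative. Ideals are two-sided. The
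\emph{center} $Z(S)$ of a ring $S$ consists of the elements that commute and
associate with all elements of $S$.

\begin{defn}\label{defD}
Let $R$ be a ring and let $\delta:R\to R$ be additive with $\delta(1)=0$.
The \emph{differential polynomial ring} $D=R[X;\id_R,\delta]$ is the additive
group $\bigoplus_{n\geq0}RX^n$ with the biadditive product given by
\begin{equation}\label{product}
(rX^m)(sX^n)=\sum_{k=0}^m\binom mk\bigl(r\,\delta^k(s)\bigr)X^{m+n-k},
\qquad r,s\in R.
\end{equation}
We identify $R$ with the subring $RX^0$ and write $X^n$ for $1X^n$.
\end{defn}

An ideal $J$ of $R$ is \emph{$\delta$-invariant} if $\delta(J)\subseteq J$, and
$R$ is \emph{$\delta$-simple} if it has no such ideal other than $\{0\}$ and $R$.
For $T\subseteq R$ we write $T_\delta=T\cap\ker(\delta)$, and for $c\in R$ we
write $\delta_c$ for the map $r\mapsto cr-rc$.

In the associative case, the ideals and the center of $D$ over a simple ring
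were described in 1957.

\begin{thm}[Amitsur \cite{amitsur1957}]\label{amitsur}
Let $\delta$ be a derivation on a simple associative ring $R$. Each non-zero
ideal of $D$ has a monic central generator, and $Z(D)=Z(R)_\delta[b]$ for a
monic $b$. If $b\neq1$, then $b$ is linear in characteristic zero, while in
characteristic $p>0$ its non-constant terms have degrees that are powers of $p$.
\end{thm}

Jordan \cite{jordan1975} subsequently decided when $D$ is simple over a
$\delta$-simple associative ring, with one criterion for characteristic zero and
another for characteristic $p$. A criterion covering both cases came later.

\begin{thm}[\"{O}inert, Richter and Silvestrov \cite{ORS}]\label{ors}
For a derivation $\delta$ on an associative ring $R$, the ring $D$ is simple
exactly when $R$ is $\delta$-simple and $Z(D)$ is a field.
\end{thm}

The main theorem of \cite{NOR} carries these results over to non-associative
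rings. It assumes that $\delta$ is a \emph{kernel derivation}, which means that
either $\delta(zr)=z\delta(r)$ for all $z\in R_\delta$ and $r\in R$, or
$\delta(rz)=\delta(r)z$ for all such $z$ and $r$. Our purpose is to give a
simpler proof of that theorem. The earlier results above serve only as
background and are not used. We prove the following statement.

\begin{thm}\label{main}
Let $R$ be a ring and let $\delta:R\to R$ be additive with $\delta(1)=0$.
Put $D=R[X;\id_R,\delta]$ and $F=Z(D)\cap R$. If $\delta$ is a kernel
derivation, then $F=Z(R)_\delta$. Whether or not it is, the following hold,
where $R$ is assumed to be $\delta$-simple in all parts except {\rm (c)}.
\begin{itemize}
\item[(a)] Each non-zero ideal of $D$ has exactly one monic generator in $Z(D)$.
\item[(b)] $Z(D)=F[b]$ for some monic $b\in R_\delta[X]$, and any two such
polynomials differ by an element of $F$.
\item[(c)] $D$ is simple exactly when $R$ is $\delta$-simple and $Z(D)$ is a
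field. When this happens, $Z(D)=F$ and $b=1$.
\item[(d)] If $\chr(R)=0$ and $b\neq1$, then $b=c+X$ with $c\in R_\delta$, and
$\delta=\delta_{-c}$.
\item[(e)] If $\chr(R)=p>0$ and $b\neq1$, then $b=c+\sum_{i=0}^n b_iX^{p^i}$
with $c\in R_\delta$, $b_0,\ldots,b_n\in F$ and $b_n=1$, and
$\sum_{i=0}^n b_i\delta^{p^i}=\delta_{-c}$.
\end{itemize}
\end{thm}

For kernel derivations this gives \cite[Theorem 6]{NOR}, with two slips in its
wording corrected (see Remark \ref{wording}). There, parts (d) and (e) further
require $\delta$ to be a derivation.

The article is arranged as follows.
In Section \ref{prelim}, we recall how the center of a ring is described by maps.
In Section \ref{diffpoly}, we obtain a test for centrality in $D$
(see Proposition \ref{center}) and deduce that $Z(D)$ is closed under Hasse
derivatives (see Proposition \ref{hasse}).
In Section \ref{ideals}, we prove Theorem \ref{main} and compare the proof with
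earlier ones (see Remark \ref{comparison}).
In Section \ref{assoc}, we read off a further theorem of \cite{NOR}.

\section{Preliminaries from Non-associative Ring Theory}\label{prelim}

In this section, $S$ is an arbitrary ring. Written out, $z\in Z(S)$ means that
\[
zu=uz,\qquad (zu)v=z(uv),\qquad (uz)v=u(zv),\qquad (uv)z=u(vz)
\]
for all $u,v\in S$. We need only the classical fact that the center of a unital
ring agrees with its centroid (see e.g. \cite[Chapter II]{schafer1966}).

\begin{prop}\label{centroid}
An element $z\in S$ is central if and only if $z=\Phi(1)$ for an additive map
$\Phi:S\to S$ such that
\begin{equation}\label{centroideq}
\Phi(uv)=\Phi(u)v=u\Phi(v),\qquad u,v\in S.
\end{equation}
\end{prop}

\begin{proof}
If $z$ is central, take $\Phi(u)=zu$. Conversely, setting one of the variables
in \eqref{centroideq} equal to $1$ gives $\Phi(u)=zu=uz$. Each of the six triple
products displayed above is then one of the three equal elements in
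\eqref{centroideq}.
\end{proof}

Differences and composites of such maps again satisfy \eqref{centroideq}, and
their images are ideals. Hence $Z(S)$ is a commutative associative subring of
$S$, and the ideal generated by a central element $z$ is $Sz$.

\section{Non-associative Differential Polynomial Rings}\label{diffpoly}

In this section, we describe the center of $D$ by means of maps defined on $R$
alone. From now on $R$, $\delta$ and $D$ are as in Definition \ref{defD}, and
$F=Z(D)\cap R$.

We let $\delta$ act on $D$ coefficientwise. The following facts can be read off
from \eqref{product}. Left multiplication by $r\in R$ acts coefficientwise.
Right multiplication by $X^n$ raises all exponents by $n$. For $u\in D$ we have
\begin{equation}\label{inner}
\delta(u)=Xu-uX.
\end{equation}
Finally, $\deg(uv)\leq\deg(u)+\deg(v)$, where $\deg(0)=-\infty$. If $v$ is
monic, then equality holds, and $uv$ has the same leading coefficient as $u$.

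The rule \eqref{product} remains true when its coefficients are replaced by
polynomials.

\begin{prop}\label{rule}
For all $u,v\in D$ and $m,n\geq0$,
\[
(uX^m)(vX^n)=\sum_{k=0}^m\binom mk\bigl(u\,\delta^k(v)\bigr)X^{m+n-k}.
\]
\end{prop}

\begin{proof}
We may take $u=rX^i$ and $v=sX^j$ with $r,s\in R$. Expand both sides by
\eqref{product}. The term $(r\,\delta^h(s))X^{i+j+m+n-h}$ occurs
$\binom{m+i}{h}$ times on the left and $\sum_k\binom mk\binom i{h-k}$ times on
the right. These numbers agree by Vandermonde's identity.
\end{proof}

\begin{defn}
An additive subgroup $V$ of $D$ is \emph{stable} if it is closed under the
operators
\[
v\mapsto rv,\qquad v\mapsto vr\qquad(r\in R),\qquad\qquad v\mapsto\delta(v).
\]
An additive map between stable subgroups is \emph{equivariant} if it commutes
with these operators.
\end{defn}

As for any groups with operators, equivariant maps have stable kernels and
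images, and their composites and inverses are equivariant. The stable subgroups
of $R$ are precisely its $\delta$-invariant ideals. Every ideal of $D$ is
stable, by \eqref{inner}.

\begin{prop}\label{center}
An element $z\in D$ is central if and only if $z=\varphi(1)$ for an equivariant
map $\varphi:R\to D$.
\end{prop}

\begin{proof}
If $z$ is central, then multiplication by $z$ commutes with all left and right
multiplications of $D$, hence also with $\delta$, by \eqref{inner}. So
$\varphi(r)=zr$ is equivariant.

Conversely, let $\varphi$ be equivariant, and extend it to an additive map
$\Phi:D\to D$ by $\Phi(rX^m)=\varphi(r)X^m$. Take $u=rX^m$ and $v=sX^n$ with
$r,s\in R$. By equivariance,
\[
w_k:=\varphi\bigl(r\,\delta^k(s)\bigr)=\varphi(r)\,\delta^k(s)
=r\,\delta^k\bigl(\varphi(s)\bigr).
\]
Proposition \ref{rule} therefore shows that each of
\[
\Phi(uv),\qquad \Phi(u)v=(\varphi(r)X^m)(sX^n),\qquad
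u\Phi(v)=(rX^m)(\varphi(s)X^n)
\]
equals $\sum_k\binom mk w_kX^{m+n-k}$. By additivity $\Phi$ satisfies
\eqref{centroideq}, so $\varphi(1)=\Phi(1)$ is central by
Proposition \ref{centroid}.
\end{proof}

For $j\geq0$, the $j$th \emph{Hasse derivative} $\partial_j:D\to D$ is given by
\[
\partial_j\Bigl(\sum_i r_iX^i\Bigr)=\sum_{i\geq j}\binom ij r_iX^{i-j}.
\]
If $\deg(u)\leq m$, then $\partial_m(u)$ is just the coefficient of $X^m$ in $u$.

\begin{prop}\label{hasse}
Each $\partial_j$ is equivariant and maps $Z(D)$ into itself. In particular,
the leading coefficient of a non-zero central polynomial lies in $F$.
\end{prop}

\begin{proof}
Since $\delta$ and the left multiplications by $R$ act coefficientwise, they
commute with $\partial_j$. For $r,s\in R$, formula \eqref{product} shows that
$\partial_j\bigl((rX^m)s\bigr)$ and $\partial_j(rX^m)\,s$ both equal
\[
\sum_{k=0}^{m-j}\frac{m!}{j!\,k!\,(m-j-k)!}\,\bigl(r\,\delta^k(s)\bigr)X^{m-j-k}.
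\]
Thus $\partial_j$ is equivariant. If $z=\varphi(1)$ is as in
Proposition \ref{center}, then $\partial_j(z)=(\partial_j\circ\varphi)(1)$ is
central by the same proposition.
\end{proof}

\section{Ideal Structure}\label{ideals}

In this section, we prove Theorem \ref{main}, beginning with the properties of
the ring $F$.

\begin{prop}\label{field}
If $\delta$ is a kernel derivation, then $F=Z(R)_\delta$. For arbitrary
$\delta$, if $R$ is $\delta$-simple, then $F$ is a field.
\end{prop}

\begin{proof}
We always have $F\subseteq Z(R)_\delta$, by \eqref{inner}. If $\delta$ is a
kernel derivation and $z\in Z(R)_\delta$, then the map $r\mapsto zr=rz$ is
equivariant, so $z\in F$ by Proposition \ref{center}.

The second claim is Schur's lemma. For a non-zero $z\in F$, the map
$r\mapsto zr$ is a non-zero equivariant map $R\to R$. Its kernel and image are
$\delta$-invariant ideals, so it is bijective. The value of the inverse map at
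$1$ is an inverse of $z$, and it lies in $F$ by Proposition \ref{center}.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

\subsubsection*{Proof of {\rm (a)}}
Let $I$ be a non-zero ideal, and let $m$ be the least degree of its non-zero
elements. The group $V=\{u\in I\mid\deg(u)\leq m\}$ is stable. The equivariant
map $\partial_m:V\to R$ is injective by the choice of $m$. Its image is thus a
non-zero $\delta$-invariant ideal, that is, all of $R$. Let $a\in V$ be the
value of the inverse map at $1$. Then $a$ is monic of degree $m$, and it is
central by Proposition \ref{center}.

If $u\in I$ has degree $k\geq m$ and leading coefficient $r$, then
$u-(rX^{k-m})a\in I$ has lower degree. By induction, $I=Da$. If also $I=Da'$
with $a'$ monic, then the least degree in $I\setminus\{0\}$ is $\deg(a')$. So
$a'\in V$ and $\partial_m(a')=1$, whence $a'=a$.

\subsubsection*{Proofs of {\rm (b)}, {\rm (d)} and {\rm (e)}}
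If $Z(D)=F$, then $b=1$ is the only monic central polynomial and we are done.
Otherwise, choose a central $b=\sum_{i=0}^d a_iX^i$ of least positive degree
$d$. By Propositions \ref{hasse} and \ref{field} we may divide by $a_d$, so we
take $b$ monic. By \eqref{inner}, $b\in R_\delta[X]$.

For $i\geq1$, let $q(i)=1$ if the field $F$ has characteristic zero, and let
$q(i)$ be the largest power of $p$ dividing $i$ if $F$ has characteristic $p>0$.
Note that $\chr(F)=\chr(R)$. We have
\begin{equation}\label{binomial}
\binom{i}{q(i)}\neq0\quad\text{in }F.
\end{equation}
This is clear in characteristic zero. In characteristic $p$, write $i=q(i)l$
with $p\nmid l$. The coefficient of $t^{q(i)}$ in
$(1+t)^i=(1+t^{q(i)})^l\in F[t]$ is then $l\neq0$.

First we find the form of $b$. For $1\leq j\leq d$, the polynomial
$\partial_j(b)$ is central by Proposition \ref{hasse} and has degree less than
$d$. Hence it lies in $F$, which says that
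\[
a_j\in F\qquad\text{and}\qquad\binom ij a_i=0\quad\text{for }j<i\leq d.
\]
Taking $j=q(i)$ and using \eqref{binomial}, we see that for $i\geq1$ the
coefficient $a_i$ vanishes unless $i=q(i)$. So $b$ has the form stated in (d)
or (e), with $c=a_0$, and in particular $d=q(d)$. The constant terms of $br=rb$
give
\[
\sum_{i=1}^d a_i\,\delta^i(r)=rc-cr=\delta_{-c}(r),\qquad r\in R,
\]
which is the identity stated in (d) or (e).

Next we show that $Z(D)=F[b]$. Let $g$ be central of degree $m>0$, with leading
coefficient $z\in F$. By \eqref{binomial}, the central polynomial
$\partial_{m-q(m)}(g)$ has degree exactly $q(m)$, so $d\leq q(m)$. The numbers
$d$ and $q(m)$ are both $1$ or both powers of $p$. Hence $d$ divides $q(m)$, and
therefore $m$. Now $g-zb^{m/d}$ is central of degree less than $m$, and
$g\in F[b]$ follows by induction.

Finally, suppose that $Z(D)=F[b']$ with $b'$ monic. Then $\deg(b')$ is positive
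and divides $d$, since $b\in F[b']$. By the choice of $d$, it equals $d$. So
$b-b'$ is central of degree less than $d$, and lies in $F$.

\subsubsection*{Proof of {\rm (c)}}
Suppose that $D$ is simple. If $J$ is a non-zero $\delta$-invariant ideal of
$R$, then $\bigoplus_nJX^n$ is a non-zero ideal of $D$ by \eqref{product}, so
$J=R$. Thus $R$ is $\delta$-simple and (b) applies. The non-zero ideal $Db$
contains $1$. As $b$ is monic, comparing degrees gives $b=1$. Hence $Z(D)=F$,
which is a field by Proposition \ref{field}.

Conversely, suppose that $R$ is $\delta$-simple and that $Z(D)$ is a field. By
(a), each non-zero ideal contains a non-zero central element, and hence contains
$1$. \hfill$\qed$

\begin{rem}\label{comparison}
Several ingredients above are old. The use of an element of least degree goes
back at least to Amitsur \cite{amitsur1957}. So does the derivation of the form
of $b$ from the centrality of the polynomials $\partial_j(b)$, which are called
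$c_j$ in \cite{NOR}. Inverting a leading coefficient map to obtain bimodule maps
is a familiar device for associative Ore extensions of prime rings (see e.g.
\cite{LM}). For a recent study of associative $D$ as an $R$-bimodule, see
\cite{oinert2026}. Formula \eqref{binomial} is a special case of Lucas' theorem.

The simplification lies in how centrality is proved. In \cite{NOR}, associator
calculations in the three nuclei of $D$, with separate cases for left and right
linear $\delta$, lead to a test consisting of three conditions. The later
extension of the simplicity criterion to monoid rings \cite{NORmonoid} relies on
the same kind of calculations and the same two cases. In \cite{NOR}, the three
conditions are then verified for the generator of an ideal, again for the
quotient and remainder in a Euclidean division, and once more for the $c_j$,
after moving coefficients to the right of $X$. Here Proposition \ref{center}
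replaces all of this, because equivariance passes automatically to inverses and
composites. Moreover, the Hasse derivatives show that $\deg(b)$ divides the
degree of every non-zero central polynomial, so (b) needs no division with
remainder.
\end{rem}

\begin{rem}\label{wording}
In the arXiv version of \cite[Theorem 6]{NOR}, part (a) does not exclude the
zero ideal, which has no monic generator. Also, parts (d) and (e) have
$\delta_c$ where we have $\delta_{-c}$. Our sign is the one reached in the proof
of (e) given there, and it is forced: for $R=M_2(\mathbb{Q})$ and
$\delta=\delta_e$ with $e$ non-central, $X-e$ is central, so
$c\in-e+\mathbb{Q}$ and $\delta_c=-\delta\neq\delta$.
\end{rem}

\begin{rem}
For general $\delta$ one cannot replace $F$ by $Z(R)_\delta$. Let
$R=\mathbb{Q}(\theta)$ with $\theta^3=2$, and let $\delta$ be
$\mathbb{Q}$-linear with $\delta(1)=\delta(\theta)=0$ and $\delta(\theta^2)=1$.
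Then $Z(R)_\delta=\mathbb{Q}+\mathbb{Q}\theta$ is not a ring, and the field $F$
contained in it is $\mathbb{Q}$.
\end{rem}

\section{Associative Coefficients}\label{assoc}

In this section, we note a consequence of having proved Theorem \ref{main}(d)
for arbitrary $\delta$. It yields the simplicity theorem of
\cite[Section 7]{NOR}, which is given a separate proof there.

\begin{cor}
Let $R$ be associative and $\delta$-simple, with $\chr(R)=0$. If $\delta$ is not
a derivation, then $D$ is simple.
\end{cor}

\begin{proof}
On an associative ring every map $\delta_{-c}$ is a derivation, so
Theorem \ref{main}(d) forces $b=1$. Then $Z(D)=F$ is a field, and
Theorem \ref{main}(c) applies.
\end{proof}

\end{document}
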